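\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm1}{Theorem 1}
\newtheorem*{mainthm2}{Theorem 2}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title[Stationary real Schubert varieties]{Real Schubert varieties that are stationary for some Riemannian metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee, Park and Yeon proved that a real matrix Schubert variety is minimal for the Frobenius inner product exactly when its partial permutation is vexillary. We first show that in the non-vexillary case the mean curvature is unbounded near the origin for every Riemannian metric. We then solve the same problem for all Schubert varieties in all real flag manifolds of type $A$. Such a variety is stationary for some Riemannian metric if and only if it is stationary for the standard one. This happens if and only if its permutation avoids $13254$, $21435$, $21543$, $32154$, $241635$ and $315264$.
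\end{abstract}

\maketitle

\section{Introduction}

A complex subvariety of a K\"ahler manifold is always stationary for the area functional. Real algebraic varieties rarely are, and those that are give useful models of singular minimal submanifolds. The real matrices of bounded rank are a basic example. Their minimality was proved by Bordemann, Choe and Hoppe \cite{BCH} and by Kozhasov \cite{Koz}. The area-minimizing ones were determined by Kerckhove and Lawlor \cite{KL} and by Cui, Jiao and Zhu \cite{CJZ}.

Lee, Park and Yeon \cite{LPY1} considered the larger family of matrix Schubert varieties of Fulton \cite{Ful}. Let $\omega$ be a partial permutation in the space $\mathfrak M_{m,n}(\R)$ of real $m\times n$ matrices. Let $X_\omega$ be the manifold of matrices whose upper-left submatrices have the same ranks as those of $\omega$. Its closure is the matrix Schubert variety. They proved that $X_\omega$ can be minimal for the Frobenius inner product only if $\omega$ is vexillary, that is, avoids the pattern $2143$. They conjectured the converse, and proved it in \cite{LPY2}.

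Their proofs of non-minimality are computations in one particular inner product. They leave open whether a non-vexillary variety becomes minimal after a linear or nonlinear change of coordinates. Our first result rules this out.

\begin{mainthm1}[Theorem \ref{thm:matrix}]
Let $\omega$ be a non-vexillary partial permutation. For every Riemannian metric defined near $0\in\mathfrak M_{m,n}(\R)$, the mean curvature of $X_\omega$ is unbounded in every neighborhood of $0$.
\end{mainthm1}

Together with \cite{LPY2}, this shows that $X_\omega$ is minimal for some metric if and only if $\omega$ is vexillary. Any closed smooth submanifold is minimal for a suitable metric, so the obstruction lies in the singularities.

Up to Euclidean factors, matrix Schubert varieties are affine pieces of special Schubert varieties in flag manifolds. This leads to the general question of which real Schubert varieties are stationary. Let
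\[
\Fl=O(n)/\big(O(n_1)\times\cdots\times O(n_r)\big),\qquad n_1+\cdots+n_r=n,
\]
be a complete or partial real flag manifold. Its \emph{standard metric} is induced by the bi-invariant metric of $O(n)$. We index the Schubert cells $Z_w\subset\Fl$ by shortest coset representatives $w\in\mathfrak S_n$, so that the codimension of $Z_w$ is the number of inversions of $w$. Our main result answers the question completely.

\begin{mainthm2}[Theorem \ref{thm:main}]
For a Schubert cell $Z_w\subset\Fl$, the following are equivalent.
\begin{enumerate}
\item The permutation $w$ avoids the six patterns
\begin{equation}\label{six}
13254,\quad 21435,\quad 21543,\quad 32154,\quad 241635,\quad 315264.
\end{equation}
\item The Schubert variety $\overline Z_w$ is stationary for the standard metric.
\item The variety $\overline Z_w$ is stationary for some Riemannian metric on $\Fl$.
\item The cell $Z_w$ has bounded mean curvature for some Riemannian metric on $\Fl$.
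\end{enumerate}
\end{mainthm2}

Each pattern in \eqref{six} contains $2143$. Hence all vexillary Schubert varieties are stationary, and in particular so are all Schubert varieties in real Grassmannians. If $w(n)=n$, then (1) is equivalent to vexillarity, since every $2143$ extends to a $21435$. In general the class is larger. Of the $120$ Schubert varieties of complete flags in $\R^5$, exactly $116$ are stationary and $103$ are vexillary. Theorem 2 may be compared with the criterion of Lakshmibai and Sandhya \cite{LS}: in our indexing, a Schubert variety of complete flags is smooth if and only if $w$ avoids $1324$ and $2143$.

To prove non-minimality, we approach the singular set along explicit paths and rescale the second fundamental form. For four of the six patterns, and in Theorem 1, the limit is a nonzero semidefinite form, which is trace-free for no inner product. For the other two, we obtain one quadratic form on a family of limiting tangent spaces, and show that it cannot be trace-free on all of them. To prove minimality, we decompose the conormal space along the strong components of a directed graph built from the inversions of $w$.

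Three ingredients come from the work of Lee, Park and Yeon. These are the formula for the second fundamental form of $X_\omega$ \cite[Lemmas 3.1 and 5.1]{LPY2}, the idea of perturbing only the rows and columns of a pattern \cite[Section 4]{LPY1}, and the use of the Gram--Schmidt process in the vexillary case \cite[Lemma 3.2]{LPY2}. Lemma \ref{lem:blocks} extends the last of these. We do not address stability, area-minimization, or other Lie types.

Section \ref{sec:schubert} describes the varieties and their second fundamental forms. Section \ref{sec:traces} collects lemmas on traces. Section \ref{sec:non} proves non-minimality for arbitrary metrics. Section \ref{sec:min} proves minimality and completes the classification.

\section{Real Schubert varieties}\label{sec:schubert}

All Riemannian metrics are smooth. We write $\eps_1,\dots,\eps_n$ for the standard basis of $\R^n$, and $\R^S=\spn\{\eps_i\mid i\in S\}$.

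\subsection{Permutations and inversions}
We identify $w\in\mathfrak S_n$ with the matrix having a $1$ at each $(i,w(i))$. It \emph{contains} a pattern $\sigma\in\mathfrak S_k$ if its values at some positions $i_1<\dots<i_k$ are in the same relative order as those of $\sigma$. Otherwise it \emph{avoids} $\sigma$.

Write $i\prec j$ if $(i,j)$ is an inversion, that is, $i<j$ and $w(i)>w(j)$. This relation is transitive. For $i\prec j$ put
\[
\NW(i,j)=\{k\mid k<i,\ w(k)<w(j)\},\qquad
\SE(i,j)=\{k\mid k>j,\ w(k)>w(i)\}.
\]
Elements of these sets form no inversion with $i$ or $j$. Considering in turn $k<i$, $i\le k\le j$ and $k>j$, one finds that
\begin{equation}\label{tri}
k\notin\NW(i,j)\cup\SE(i,j)\quad\Longrightarrow\quad i\prec k\ \text{ or }\ k\prec j.
\end{equation}

\subsection{Matrix Schubert varieties and flag manifolds}\label{sub:flag}
Let $B^-$ and $B^+$ be the groups of invertible lower and upper triangular matrices. We use the following facts from \cite{Ful}; see also \cite[Section 2]{LPY1}. One has $X_\omega=B^-\omega B^+$. For a permutation $w$, the codimension of $X_w$ is the number of inversions. A partial permutation $\omega$ is the upper-left block of a canonical permutation $\tilde\omega$, and $X_{\tilde\omega}$ has the same codimension as $X_\omega$. Thus $X_{\tilde\omega}$ is an open subset of the product of $X_\omega$ with a Euclidean space. By definition, $\omega$ is vexillary if $\tilde\omega$ avoids $2143$.

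Write $\Fl=O(n)/K=GL_n(\R)/P$, where $K=\prod O(n_i)$ and $P\supseteq B^+$ is block upper triangular. The Schubert cells are $Z_w=B^-wP/P$, where $w^{-1}$ is increasing on each of the $r$ blocks. We shall work with
\[
Y_w:=X_w\cap O(n).
\]
The intersection is transverse, because $X_wB^+=X_w$.

\begin{lemma}\label{lem:lift}
The cell $Z_w$ is minimal for the standard metric if and only if $Y_w$ is minimal for the bi-invariant metric. If $Z_w$ has bounded mean curvature for some metric on $\Fl$, then so does $Y_w$ for some metric on $O(n)$.
\end{lemma}

\begin{proof}
The projection $\pi:O(n)\to\Fl$ maps $Y_w$ onto $Z_w$. By comparing codimensions, $Y_w$ is open in $\pi^{-1}(Z_w)$. Given a metric on $\Fl$, lift it to the usual horizontal distribution, and keep the bi-invariant metric on the fibers. Then $\pi$ is a Riemannian submersion with totally geodesic fibers \cite[Theorem 9.59]{Besse}. Hence the mean curvature vector of $\pi^{-1}(Z_w)$ is the horizontal lift of that of $Z_w$. The standard metric lifts to the bi-invariant one.
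\end{proof}

We call $\overline Z_w$ \emph{stationary} if the first variation of its area vanishes for every smooth vector field on $\Fl$.

\begin{lemma}\label{lem:stat}
For any metric on $\Fl$, the variety $\overline Z_w$ is stationary if and only if $Z_w$ is minimal.
\end{lemma}

\begin{proof}
Since $Z_w$ is open in $\overline Z_w$, stationarity implies minimality. Conversely, let $Z_w$ be minimal of dimension $d$. Complex Schubert varieties are normal \cite{RR}. So the singular set $\Sigma$ of $\overline Z_w$ is a compact union of cells of dimension at most $d-2$. The manifold $\overline Z_w\setminus\Sigma$ is minimal by continuity.

By the Crofton formula and B\'ezout's theorem, the area of $\overline Z_w$ in a ball of radius $\rho$ is at most $C\rho^d$. Cover $\Sigma$ by finitely many balls with $\sum\rho_i^{d-1}$ arbitrarily small. This gives cutoff functions $\chi$ vanishing near $\Sigma$ for which $\int_{Z_w}(|1-\chi|+|\nabla\chi|)$ is arbitrarily small. For any vector field $\xi$ the first variation along $\chi\xi$ vanishes, and we pass to the limit.
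\end{proof}

\subsection{Conormal frames}
Let $\nabla$ be the flat connection on the space of matrices, or the Levi-Civita connection of the bi-invariant metric on $O(n)$. At a point of a submanifold, let $N$ be the conormal space, that is, the annihilator of the tangent space. For $\nu\in N$, we regard the second fundamental form as the quadratic form $\II_\nu(\xi)=\nu(\nabla_\xi\xi)$ on the tangent space.

For $\phi,\psi\in\R^n$, let $\phi\otimes\psi$ be the covector $A\mapsto\phi^TA\psi$. Its restriction to $\so(n)$ is denoted by $\phi\wedge\psi$. This identifies $\so(n)^*$ with $\Lambda^2\R^n$. The next lemma is contained in \cite{LPY2}; we include a short proof.

\begin{lemma}\label{lem:IIX}
Let $x=\lambda w\mu$ with $\lambda\in B^-$ and $\mu\in B^+$. Let $\phi_i^T$ be row $i$ of $\lambda^{-1}$, let $\psi_j$ be column $w(j)$ of $\mu^{-1}$, and put $\theta_{ij}=\phi_i\otimes\psi_j$. Then the $\theta_{ij}$ with $i\prec j$ form a basis of the conormal space of $X_w$ at $x$, and
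\[
\II_{\theta_{ij}}=2\sum_{k\in\NW(i,j)}\theta_{ik}\theta_{kj}.
\]
\end{lemma}

\begin{proof}
For a curve $x(t)$ in $X_w$ with $x(0)=x$, put $y_{kl}(t)=\theta_{kl}(x(t))$. Then $y(0)$ is the identity. Let $i\prec j$ and $D=\NW(i,j)$. The upper-left $i\times w(j)$ block of $\lambda^{-1}x(t)\mu^{-1}$ has rank $|D|$. So the minor of $y$ with rows $D\cup\{i\}$ and columns $D\cup\{j\}$ vanishes, which gives
\[
y_{ij}=y_{i,D}\,(y_{D,D})^{-1}\,y_{D,j}.
\]
Differentiating at $t=0$ yields $y_{ij}'=0$ and $y_{ij}''=2\sum_{k\in D}y_{ik}'y_{kj}'$. The $\theta_{ij}$ with $i\prec j$ are independent, and their number is the codimension.
\end{proof}

For the orthogonal group we use the following data. A \emph{frame} consists of a basis $(\phi_i)$ of $\R^n$, its dual basis $(\psi_j)$, and matrices $U,V\in O(n)$ such that, for every $p$,
\begin{itemize}
\item the first $p$ columns of $U$ span $\spn\{\phi_i\mid i\le p\}$;
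\item the first $p$ columns of $V$ span $\spn\{\psi_j\mid w(j)\le p\}$.
\end{itemize}
Every basis belongs to a frame. Given a frame, put $\theta_{ij}=\phi_i\wedge\psi_j$. For $i\prec j$ define quadratic forms on $\so(n)$ by
\[
q^-_{ij}=\sum_{k\in\NW(i,j)}\theta_{ik}\theta_{kj},\qquad
q^+_{ij}=\sum_{k\in\SE(i,j)}\theta_{ik}\theta_{kj},\qquad
q_{ij}(\Omega)=\phi_i^T\Omega^2\psi_j .
\]

\begin{prop}\label{prop:IIY}
For every frame, $x=U^TV$ lies in $Y_w$, and every point of $Y_w$ arises in this way. Identify $\so(n)$ with $T_xO(n)$ by $\Omega\mapsto U^T\Omega V$. Then the $\theta_{ij}$ with $i\prec j$ form a basis of the conormal space of $Y_w$ at $x$. On the tangent space,
\begin{equation}\label{IIY}
\II_{\theta_{ij}}=q^-_{ij}-q^+_{ij}=2q^-_{ij}-q_{ij}=q_{ij}-2q^+_{ij}.
\end{equation}
\end{prop}

\begin{proof}
Let $\Psi$ be the matrix with columns $\psi_j$. The definition of a frame says that $\lambda:=U^T\Psi\in B^-$ and $\mu^{-1}:=V^T\Psi w\in B^+$. Then $\lambda w\mu=U^TV$. Conversely, if $x=\lambda w\mu\in Y_w$, take $\Psi=\lambda$, $U=I$ and $V=x$.

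Row $i$ of $\lambda^{-1}$ is $\phi_i^TU$, and column $w(j)$ of $\mu^{-1}$ is $V^T\psi_j$. The map $\Omega\mapsto U^Te^\Omega V$ gives normal coordinates at $x$. Along a curve $\Omega(t)$ in $Y_w$, the functions in the preceding proof are $y_{ij}=\phi_i^Te^{\Omega(t)}\psi_j$. Hence, at $t=0$,
\[
\theta_{ij}(\Omega')=0,\qquad \theta_{ij}(\Omega'')+q_{ij}(\Omega')=2q^-_{ij}(\Omega').
\]
The assertion about the conormal space follows from transversality. Finally, $\sum_k\psi_k\phi_k^T=I$ gives $q_{ij}=\sum_{k}\theta_{ik}\theta_{kj}$. By \eqref{tri}, this equals $q^-_{ij}+q^+_{ij}$ on the tangent space.
\end{proof}

\section{Computations on traces}\label{sec:traces}

Let $E$ be a vector space with an inner product $g$, let $N\subseteq E^*$ be a subspace, and let $q$ be a quadratic form on $E$. We write $\tr(q;g,N)$ for the $g$-trace of the restriction of $q$ to the annihilator of $N$. For fixed $\dim N$ it is continuous in $(q,g,N)$. For covectors $\xi$ and $\eta$,
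\begin{equation}\label{trprod}
\tr(\xi\eta;g,N)=\langle\xi^\perp,\eta^\perp\rangle_g,
\end{equation}
where $\perp$ denotes the component $g$-orthogonal to $N$. We write $\equiv$ for equality of covectors, or of quadratic forms, on the annihilator of $N$.

A metric $g$ on $O(n)$ induces inner products $g_{U,V}$ on $\so(n)$ through $\Omega\mapsto U^T\Omega V$. They depend continuously on $(U,V)$, so they form a compact family.

\begin{lemma}\label{lem:bounded}
\leavevmode
\begin{enumerate}
\item Suppose that $Y_w$ has bounded mean curvature for a metric $g$ on $O(n)$. Then there is a constant $C$ such that, for all frames and all $\nu\in N$,
\begin{equation}\label{bound}
|\tr(\II_\nu;g_{U,V},N)|\le C|\nu|.
\end{equation}
\item Suppose that $X_w$ has bounded mean curvature near $0$ for a metric $g$, and let $g_0$ be the value of $g$ at $0$. Then $\tr(\II_\nu;g_0,N)=0$ at every point of $X_w$ and for all $\nu\in N$.
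\end{enumerate}
\end{lemma}

\begin{proof}
The mean curvature vector $H$ for $g$ satisfies $\nu(H)=\sum_l\nu(\nabla^g_{\xi_l}\xi_l)$, where $(\xi_l)$ is a $g$-orthonormal tangent frame. The tensor $\nabla^g-\nabla$ is bounded on compact sets. This proves (1), and it gives the same estimate for $X_w$ near $0$.

For (2), let $x\in X_w$ and $s>0$. At $sx$ the conormal space is the same as at $x$, and $\II_\nu$ is multiplied by $s^{-1}$. So the form at $x$ satisfies $\tr(\II_\nu;g_{sx},N)=O(s)$. Let $s\to0$.
\end{proof}

\begin{lemma}\label{lem:square}
Let $g_\tau$ lie in a compact family of inner products on $E$, and fix a splitting $E^*=E_1\oplus E_2$. Let $N_\tau=N_{1,\tau}\oplus N_{2,\tau}$ have constant dimension, with $N_{i,\tau}\subseteq E_i$. Suppose that $N_{1,\tau}\to N_1$ and $q_\tau\to c\,\xi\eta$ as $\tau\to0$, where
\[
c\ne0,\qquad \xi\in E_1\setminus N_1,\qquad \xi+\eta\in N_1\ \text{ or }\ \xi-\eta\in N_1.
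\]
Then $\tr(q_\tau;g_\tau,N_\tau)$ does not tend to $0$.
\end{lemma}

\begin{proof}
Along a subsequence, $g_\tau\to g$ and $N_\tau\to N=N_1\oplus N_2$ with $N_2\subseteq E_2$. By \eqref{trprod}, the traces tend to $\pm c|\xi^\perp|_g^2$. This is nonzero because $\xi\notin N$.
\end{proof}

The next lemma allows us to prescribe only part of a pair of dual bases.

\begin{lemma}\label{lem:complete}
Let $S=I\cup J$. Let $(\phi_i)_{i\in I}$ and $(\psi_j)_{j\in J}$ be two linearly independent families in $\R^S$ with $\langle\phi_i,\psi_j\rangle=\delta_{ij}$. Then they extend to dual bases of $\R^S$.
\end{lemma}

\begin{proof}
For $k\in I\setminus J$ choose $\psi_k$ with $\langle\phi_i,\psi_k\rangle=\delta_{ik}$ for all $i\in I$. In a linear relation among the $\psi_k$, $k\in S$, pairing with the $\phi_i$ shows that the coefficients indexed by $I$ vanish. The others then vanish by hypothesis. So the $\psi_k$ form a basis, and its dual basis extends $(\phi_i)_{i\in I}$.
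\end{proof}

We finally compute the traces for the bi-invariant metric. Given a frame, put
\[
E_{ij}=\phi_i\psi_j^T,\qquad \mathcal N=\spn\{E_{ij}\mid i\prec j\}\subseteq\mathfrak M_{n,n}(\R).
\]
For a matrix $A$, let $A^\perp$ be its component orthogonal to $\mathcal N$ in the Frobenius inner product. For $i\prec j$ set
\[
h^-_{ij}=\sum_{k\in\NW(i,j)}\langle E_{ik}^\perp,E_{kj}^\perp\rangle,\qquad
h^+_{ij}=\sum_{k\in\SE(i,j)}\langle E_{ik}^\perp,E_{kj}^\perp\rangle.
\]

\begin{lemma}\label{lem:h}
The mean curvature vector $H$ of $Y_w$ for the bi-invariant (Frobenius) metric satisfies
\[
\theta_{ij}(H)=\tfrac12\,(h^-_{ij}-h^+_{ij}).
\]
If $\mathcal N$ has an orthonormal basis of matrices with square zero, then $h^-_{ij}+h^+_{ij}=0$.
\end{lemma}

\begin{proof}
A matrix $A$ defines the covector $\langle A,\cdot\rangle$ on $\so(n)$, and $E_{ij}$ defines $\theta_{ij}$. The covectors defined by $A$ and $A'$ have inner product $\frac12(\langle A,A'\rangle-\tr AA')$. Also, $\tr(E_{st}E_{s't'})=\delta_{ts'}\delta_{st'}$.

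Let $k\in\NW(i,j)\cup\SE(i,j)$. Among $(i,k)$, $(k,j)$ and the inversions, no pair occurs together with its reverse. Hence $\tr AA'$ vanishes on $\mathcal N+\R E_{ik}+\R E_{kj}$. By \eqref{trprod}, the trace of $\theta_{ik}\theta_{kj}$ on the tangent space is $\frac12\langle E_{ik}^\perp,E_{kj}^\perp\rangle$. The first assertion now follows from \eqref{IIY}.

Let $(A_l)$ be an orthonormal basis of $\mathcal N$. Using \eqref{tri} and $\sum_k\phi_k\psi_k^T=\sum_k\psi_k\phi_k^T=I$, we get
\begin{align*}
h^-_{ij}+h^+_{ij}=\sum_{k=1}^n\langle E_{ik}^\perp,E_{kj}^\perp\rangle
&=\sum_k\langle\phi_i,\phi_k\rangle\langle\psi_k,\psi_j\rangle
-\sum_{k,l}(\phi_i^TA_l\psi_k)(\phi_k^TA_l\psi_j)\\
&=\langle\phi_i,\psi_j\rangle-\sum_l\phi_i^TA_l^2\psi_j .
\end{align*}
Since $\langle\phi_i,\psi_j\rangle=0$, this proves the second assertion.
\end{proof}

\section{Non-minimality}\label{sec:non}

This section proves two results.

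\begin{thm}\label{thm:matrix}
If the partial permutation $\omega$ is not vexillary, then there is no Riemannian metric on a neighborhood of $0$ for which $X_\omega$ has bounded mean curvature in that neighborhood.
\end{thm}

\begin{thm}\label{thm:non}
If $w$ contains a pattern from \eqref{six}, then the mean curvature of $Y_w$ is unbounded for every Riemannian metric on $O(n)$.
\end{thm}

\subsection{Matrix Schubert varieties}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
Suppose that such a metric exists. Taking its product with a Euclidean metric, we may replace $\omega$ by $w=\tilde\omega$. By Lemma \ref{lem:bounded}(2), all forms $\II_\nu$ of $X_w$ are trace-free for a fixed inner product $g_0$.

Choose $a<b<c<d$ with $w(b)<w(a)<w(d)<w(c)$. Write $\eps'_j=\eps_{w(j)}$ and, in this proof, $[ij]=\eps_i\otimes\eps'_j$. For $\tau>0$ set
\[
\phi_c=\eps_a+\tau\eps_c,\qquad \psi_d=\eps'_b+\tau\eps'_d,\qquad \psi_a=\eps'_a+\tau^{-3}\eps'_b,
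\]
and let $\phi_i=\eps_i$ and $\psi_j=\eps'_j$ in all other cases. These vectors come from triangular matrices as in Lemma \ref{lem:IIX}, so they define a point of $X_w$.

If $i\prec a$, then $i\prec b$. So the generator $\theta_{ia}$ of $N$ may be replaced by $\phi_i\otimes\eps'_a$. After this replacement, every generator except $\theta_{ab}$ and $\theta_{cd}$ is Frobenius-orthogonal to $E_1=\spn\{[ab],[ad],[cb],[cd]\}$. The two exceptions lie in $E_1$, and
\[
\spn\{\theta_{ab},\theta_{cd}\}\longrightarrow\spn\{[ab],\,[cb]+[ad]\}\qquad(\tau\to0).
\]
Since $[ab]\in N$, we have $\theta_{ca}\equiv\tau^{-2}[cb]+O(1)$ and $\theta_{ad}\equiv\tau[ad]$. Now $a\in\NW(c,d)$, and the terms of $\II_{\theta_{cd}}$ with $k\ne a$ are bounded. Therefore
\[
\tau\,\II_{\theta_{cd}}\equiv2\,[cb][ad]+O(\tau).
\]
This contradicts Lemma \ref{lem:square}.
\end{proof}

\subsection{The patterns $21435$ and $241635$}\label{sub:two}
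From now on, $[ij]=\eps_i\wedge\eps_j$. In each argument below we choose a set $S$ of positions and dual bases of $\R^S$, and we put $\phi_k=\psi_k=\eps_k$ for $k\notin S$. Then $N$ is the direct sum of
\[
N_S=\spn\{\theta_{ij}\mid i,j\in S,\ i\prec j\}\subseteq\Lambda^2\R^S
\]
and a subspace of the standard orthogonal complement of $\Lambda^2\R^S$. We apply Lemma \ref{lem:square} to this splitting. If $\phi_i$ and $\psi_j$ stay bounded, then so do $\theta_{ij}$, $q_{ij}$, and the products $\theta_{ik}\theta_{kj}$ with $k\notin S$.

\begin{lemma}\label{lem:21435}
If $w$ contains $21435$, then \eqref{bound} fails for every $g$ and $C$.
\end{lemma}

\begin{proof}
Let $S$ be an occurrence, and label its positions $1,\dots,5$ in increasing order. Its inversions are $(1,2)$ and $(3,4)$, and $\SE(3,4)\cap S=\{5\}$. By Lemma \ref{lem:complete}, we may prescribe
\begin{align*}
\phi_1&=\eps_1,&\phi_3&=\eps_1+\tau\eps_3,&\phi_5&=\eps_5+\tau^{-2}\eps_1,\\
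\psi_2&=\eps_2,&\psi_4&=\eps_2+\tau\eps_4,&\psi_5&=\eps_5+\tau^{-2}\eps_2.
\end{align*}
Then $N_S\to\spn\{[12],\,[32]+[14]\}$. Since $[12]\in N$,
\[
\tau\theta_{35}\equiv[32]+O(\tau),\qquad \tau\theta_{54}\equiv[14]+O(\tau).
\]
The last expression in \eqref{IIY} gives $\tau^2\II_{\theta_{34}}\equiv-2\,[32][14]+O(\tau)$. If \eqref{bound} held, the trace of this form would tend to $0$, contrary to Lemma \ref{lem:square}.
\end{proof}

\begin{lemma}\label{lem:241635}
If $w$ contains $241635$, then \eqref{bound} fails for every $g$ and $C$.
\end{lemma}

\begin{proof}
Label the positions of an occurrence $S$ by $1,\dots,6$. Its inversions are $(1,3)$, $(2,3)$, $(2,5)$, $(4,5)$ and $(4,6)$, and $\NW(2,5)\cap S=\{1\}$. Prescribe
\begin{gather*}
\phi_1=\eps_1,\qquad \phi_2=\eps_1+\tau\eps_2,\qquad \phi_4=\eps_1+\tau^3\eps_4,\\
\psi_6=\eps_6,\qquad \psi_5=\eps_6+\tau\eps_5,\qquad \psi_3=\eps_6+\tau^3\eps_3,\\
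\psi_1=\eps_1-\tau^{-1}\eps_2-\tau^{-3}\eps_4+\tau^{-7}\eps_6 .
\end{gather*}
The covectors $\theta_{13}$, $\theta_{23}-\theta_{13}$, $\theta_{45}-\theta_{46}$ and $\theta_{13}-\theta_{46}$ are multiples of
\[
[16]+\tau^3[13],\qquad [26]+\tau^3[23],\qquad [15]+\tau^3[45],\qquad [13]-[46].
\]
Modulo these, $\theta_{25}=[16]+\tau[26]+\tau[15]+\tau^2[25]$ equals $\tau^2([25]+O(\tau))$. Hence
\[
N_S\longrightarrow\spn\{[16],\,[26],\,[15],\,[25],\,[13]-[46]\},
\]
and this limit does not contain $[13]$. Moreover,
\begin{align*}
\theta_{21}&=\tau^{-7}([16]+\tau[26])+O(\tau^{-3})\equiv-\tau^{-4}([13]+O(\tau)),\\
\theta_{15}&=[16]+\tau[15]\equiv-\tau^3([13]+O(\tau)).
\end{align*}
Since $\II_{\theta_{25}}=2q^-_{25}-q_{25}$, we obtain $\tau\,\II_{\theta_{25}}\equiv2\,[13]^2+O(\tau)$. Again \eqref{bound} contradicts Lemma \ref{lem:square}.
\end{proof}

\subsection{The pattern $32154$}
Throughout this subsection, $w$ avoids $13254$ and $21435$, and there are positions
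\[
a<b<c<d<e\quad\text{with}\quad w(c)<w(b)<w(a)<w(e)<w(d).
\]
The two avoidance conditions give
\begin{equation}\label{empty}
\NW(a,c)=\emptyset,\qquad\SE(d,e)=\emptyset.
\end{equation}
Put $M=\SE(a,c)\cap\NW(d,e)$ and $S=\{a,b,c,d,e\}\cup M$. There is no inversion within $M$, since it would form a $13254$ with $c,d,e$. So the inversions in $S$ are $(a,b)$, $(a,c)$, $(b,c)$ and $(d,e)$. The set $S$ is ordered as
\[
a,b,c,M,d,e\ \text{ by position},\qquad c,b,a,M,e,d\ \text{ by value}.
\]
Call $I\subseteq S$ \emph{admissible} if it is an initial segment by position, a final segment by value, $\{a,d\}$, or $S\setminus\{c,e\}$. For $k\notin S$ let
\[
I_k=\{i\in S\mid i\prec k\},\qquad J_k=\{j\in S\mid k\prec j\}.
\]

\begin{lemma}\label{lem:adm}
For every $k\notin S$, the sets $I_k$ and $S\setminus J_k$ are admissible.
\end{lemma}

\begin{proof}
If $k>e$, then $I_k$ is a final segment by value. If $w(k)<w(c)$, it is an initial segment by position. Assume therefore that $k<e$ and $w(k)>w(c)$.

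Suppose that $k<d$. An element $m\in I_k\cap M$ would give a $13254$ at $c,m,k,d,e$. So $I_k$ is $\emptyset$, $\{a\}$ or $\{a,b\}$.

Suppose that $d<k<e$. If $w(k)<w(b)$, then $I_k=S\setminus\{c,e\}$. Otherwise an element $m\in I_k\cap M$ would give a $21435$ at $b,c,m,k,e$. So $I_k$ is $\emptyset$, $\{d\}$ or $\{a,d\}$.

For $J_k$, apply the same argument to $w^{-1}$. This exchanges positions with values, $a$ with $c$, and $d$ with $e$.
\end{proof}

Let $M'=M\cup\{b\}$. Take $s,t\in\R^{M'}$ close to $\eps_b$, so that the coordinates $s_b,t_b$ and the number $\kappa=\frac12\langle s,t\rangle$ are nonzero. For $L>0$ define the mutually orthogonal vectors
\[
u=\eps_d+Ls-L^2\kappa\,\eps_e,\qquad v=\eps_e+Lt-L^2\kappa\,\eps_d.
\]
For $\tau>0$, direct pairing shows that the following are dual bases of $\R^S$:
\begin{equation}\label{bases}
\begin{aligned}
\phi_a&=\eps_a,&\psi_a&=\eps_a-\tau^{-1}\eps_d,\\
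\phi_c&=\eps_c-\tau^{-1}\eps_e,&\psi_c&=\eps_c,\\
\phi_d&=\eps_a+\tau u,&\psi_d&=\tau^{-1}\eps_d,\\
\phi_e&=\tau^{-1}\eps_e,&\psi_e&=\eps_c+\tau v,\\
\phi_m&=\eps_m-Lt_m\eps_e,\qquad&\psi_m&=\eps_m-Ls_m\eps_d\qquad(m\in M').
\end{aligned}
\end{equation}
In the rest of this subsection, limits are taken by letting first $\tau\to0$ and then $L\to\infty$. Put
\[
\tilde s=s-\frac{\kappa}{t_b}\eps_b,\qquad \tilde t=t-\frac{\kappa}{s_b}\eps_b,\qquad
\eta(s,t)=\tilde s\wedge\eps_c+\eps_a\wedge\tilde t.
\]
At $s=t=\eps_b$ we have $\tilde s=\tilde t=\frac12\eps_b$. There the differential of $(s,t)\mapsto(\tilde s,\tilde t)$ is diagonal, with each diagonal entry equal to $1$ or $\frac12$. Hence the covectors $\eta(s,t)$ are nonzero and cover a nonempty open subset of
\[
W=\spn\{[am],[mc]\mid m\in M'\}.
\]

\begin{lemma}\label{lem:limit}
The frames with bases \eqref{bases} can be chosen so that $(U,V)$ has a limit independent of $(s,t)$. The conormal spaces converge to $N'\oplus\R\,\eta(s,t)$, where
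\[
N'=\spn\{[ac],[ad],[ec]\}\oplus N''
\]
and $N''$ is a subspace orthogonal to $\Lambda^2\R^S$ that is independent of $(s,t)$.
\end{lemma}

\begin{proof}
Write $\Phi_I=\spn\{\phi_i\mid i\in I\}$, and define $\Psi_J$ similarly. Then $\Phi_I$ and $\Psi_{S\setminus I}$ are orthogonal complements in $\R^S$. We claim that for admissible $I$ they have limits independent of $(s,t)$.

For the first three initial segments by position, the limits of $\Phi_I$ are $\R^{\{a\}}$, $\R^{\{a,e\}}$ and $\R^{\{a,b,e\}}$. Each further index $m\in M$ adds $\eps_m$. Finally, $\Phi_{S\setminus\{e\}}$ is the orthogonal complement of $\psi_e$, so it tends to $\R^{S\setminus\{c\}}$. We also have $\Phi_{\{a,d\}}=\spn\{\eps_a,u\}\to\R^{\{a,e\}}$.

The formulas \eqref{bases} are symmetric under $\phi\leftrightarrow\psi$, $a\leftrightarrow c$, $d\leftrightarrow e$, $s\leftrightarrow t$. So the same holds for $\Psi_J$ when $J$ is an initial segment by value or $J=\{c,e\}$. This proves the claim.

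In particular, the two flags in the definition of a frame have limits independent of $(s,t)$. These flags determine $U$ and $V$ up to the signs of their columns, which we are free to choose. This gives the first assertion.

The generators of $N$ outside $N_S$ span
\[
\bigoplus_{k\notin S}(\Phi_{I_k}+\Psi_{J_k})\wedge\eps_k\ \oplus\ \spn\{[kl]\mid k,l\notin S,\ k\prec l\}.
\]
Here $\Phi_{I_k}\perp\Psi_{J_k}$, because $I_k\cap J_k=\emptyset$. By Lemma \ref{lem:adm} and the claim, this space has a limit $N''$ independent of $(s,t)$.

As $\tau\to0$, we have $\tau^{-1}(\theta_{de}-\theta_{ac})\to u\wedge\eps_c+\eps_a\wedge v$. So $N_S$ tends to the span of
\[
[ac],\qquad \eps_a\wedge\psi_b,\qquad \phi_b\wedge\eps_c,\qquad u\wedge\eps_c+\eps_a\wedge v.
\]
We have $u-(L\kappa/t_b)\phi_b=\eps_d+L\tilde s$ and $v-(L\kappa/s_b)\psi_b=\eps_e+L\tilde t$. Thus the last generator may be replaced by $\eta(s,t)+L^{-1}([dc]+[ae])$. As $L\to\infty$, the span tends to that of $[ac]$, $[ad]$, $[ec]$ and $\eta(s,t)$.
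\end{proof}

\begin{lemma}\label{lem:32154}
Under the assumptions of this subsection, \eqref{bound} fails for every $g$ and $C$.
\end{lemma}

\begin{proof}
Assume \eqref{bound}, and let $\nu=\theta_{de}-\theta_{ac}$. By \eqref{IIY} and \eqref{empty}, $\II_\nu\equiv q_{de}+q_{ac}$. As $\tau\to0$ we have $\nu\to0$ and $q_{de}+q_{ac}\to2q$, where
\[
q(\Omega)=\eps_a^T\Omega^2\eps_c,\qquad\text{that is,}\qquad q=\sum_{k=1}^n[ak][kc].
\]
By Lemma \ref{lem:limit}, there is therefore a single inner product $g_\infty$ on $\so(n)$ such that
\begin{equation}\label{alleta}
\tr(q;g_\infty,N'\oplus\R\eta)=0
\end{equation}
for all $\eta$ in a nonempty open subset of $W$.

Let $T'$ be the annihilator of $N'$. On $T'$, the terms of $q$ with $k\in\{a,c,d,e\}$ vanish. Now let $k\notin S$. Then $k\notin\SE(a,c)$ or $k\notin\NW(d,e)$. By \eqref{tri} and \eqref{empty}, one of $\theta_{ak}$, $\theta_{kc}$, $\theta_{dk}$, $\theta_{ke}$ lies in $N$. In the limit, $[ak]$ or $[kc]$ lies in $N''$. Consequently,
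\[
q=\sum_{m\in M'}[am][mc]\quad\text{on }T'.
\]

For $\eta\in W$, let $\eta^\sharp\in T'$ be the vector $g_\infty$-dual to $\eta|_{T'}$. Since $W\cap N'=0$, the map $\eta\mapsto\eta^\sharp$ is injective, and the covectors $[am],[mc]$ with $m\in M'$ are linear coordinates on its image. Hence $q(\eta^\sharp)$ takes both signs on $W$.

On the other hand, \eqref{alleta} says that
\[
q(\eta^\sharp)=\tr(q;g_\infty,N')\,|\eta^\sharp|^2_{g_\infty}.
\]
This identity of quadratic forms holds on an open subset of $W$, hence on all of $W$. Its right side does not take both signs, a contradiction.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:non}]
The diffeomorphism $x\mapsto x^T$ of $O(n)$ carries $Y_w$ to $Y_{w^{-1}}$. Let $w_0$ be the order-reversing permutation. Every $x\in Y_w$ satisfies $x=(x^{-1})^T\in B^+wB^-$. So $x\mapsto w_0xw_0$ carries $Y_w$ to $Y_{w_0ww_0}$. The conclusion of the theorem is therefore invariant under both operations on $w$.

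Inversion exchanges $241635$ with $315264$. Conjugation by $w_0$ exchanges $21435$ with $13254$, and $32154$ with $21543$. So Lemmas \ref{lem:bounded}, \ref{lem:21435} and \ref{lem:241635} settle the case where $w$ contains $13254$, $21435$, $241635$ or $315264$. In the remaining case we may assume that $w$ contains $32154$ and avoids $13254$ and $21435$. Then Lemma \ref{lem:32154} applies.
\end{proof}

\section{Minimality}\label{sec:min}

We now show that the six patterns are the only obstructions.

\begin{thm}\label{thm:main}
If $w$ avoids the patterns \eqref{six}, then $Y_w$ is minimal in $O(n)$ for the bi-invariant metric. Consequently, conditions \textup{(1)--(4)} of Theorem~2 are equivalent for every Schubert cell $Z_w\subset\Fl$.
\end{thm}

\begin{cor}
Every Schubert variety in a real Grassmannian is stationary for the standard metric.
\end{cor}

\begin{proof}
In this case $w^{-1}$ has at most one descent. So $w^{-1}$, and hence $w$, avoids $2143$. Each pattern in \eqref{six} contains $2143$.
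\end{proof}

For the rest of the section, $w$ avoids the patterns \eqref{six}.

\subsection{A directed graph}
Let $\Gamma$ have vertices $\mathsf r_1,\dots,\mathsf r_n$ and $\mathsf c_1,\dots,\mathsf c_n$. For each pair $(i,j)$, draw the arc $\mathsf r_i\to\mathsf c_j$ if $i\prec j$, and the arc $\mathsf c_j\to\mathsf r_i$ otherwise. Such a graph is called a bipartite tournament. Their cycles were studied by Beineke and Little \cite{BL}; we prove what we need directly.

An arc $\mathsf c_j\to\mathsf r_i$ satisfies $j\le i$ or $w(i)\le w(j)$. We say that it has \emph{position type} if $j\le i$, and \emph{value type} otherwise. Every directed cycle contains arcs of both types. Indeed, otherwise the positions would increase, or the values would decrease, all the way around the cycle.

\begin{lemma}\label{lem:cycles}
The two inversions on a directed $4$-cycle of $\Gamma$ form an occurrence of $2143$. The graph $\Gamma$ has no directed $6$-cycle.
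\end{lemma}

\begin{proof}
Consider a $4$-cycle $\mathsf r_a\to\mathsf c_b\to\mathsf r_c\to\mathsf c_d\to\mathsf r_a$. After relabelling, $a<b\le c<d$ and $w(b)<w(a)\le w(d)<w(c)$. These inequalities force $b\neq c$ and $a\ne d$, so they describe a $2143$.

Suppose that there is a directed $6$-cycle. Replacing $w$ by $w^{-1}$ turns each inversion $(i,j)$ into $(w(j),w(i))$. This reverses the cycle, exchanges the inequalities on positions with those on values, and preserves the set \eqref{six}. So we may assume that the inversions $(a,b)$, $(x,y)$, $(c,d)$ on the cycle satisfy
\[
a<b\le x<y\le c<d,\qquad w(b)<w(a)<w(d)<w(c).
\]
If $w(y)<w(b)$, then $a,b,y,c,d$ is a $32154$. If $w(x)>w(c)$, then $a,b,x,c,d$ is a $21543$. Hence $w(b)<w(y)<w(x)<w(c)$, and the six positions are distinct.

If $w(x)<w(d)$, then $b,x,y,c,d$ is a $13254$. If $w(y)>w(a)$, then $a,b,x,y,c$ is a $21435$. In the remaining case $a,b,x,y,c,d$ is a $315264$. Each case is excluded by hypothesis.
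\end{proof}

Number the strongly connected components of $\Gamma$ so that every arc between distinct components goes from the smaller number to the larger. Let $\alpha(i)$ and $\beta(j)$ be the numbers of the components of $\mathsf r_i$ and $\mathsf c_j$. Then
\begin{equation}\label{order}
\alpha(i)<\beta(j)\quad\Longrightarrow\quad i\prec j\quad\Longrightarrow\quad\alpha(i)\le\beta(j).
\end{equation}

\begin{lemma}\label{lem:comp}
\leavevmode
\begin{enumerate}
\item For every $k$ we have $\beta(k)<\alpha(k)$.
\item If $i\prec j$ and $\alpha(i)=\beta(j)$, then $\NW(i,j)$ or $\SE(i,j)$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that every arc $z\to z_0$ within a component lies on a directed $4$-cycle. Take a shortest directed path $z_0\to z_1\to\dots\to z_l=z$. Its length $l$ is odd and at least $3$. If $l\ge5$, the arc joining $z_0$ and $z_5$ must be $z_5\to z_0$, since the path is shortest. This creates a directed $6$-cycle, so $l=3$.

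For (1), the arc $\mathsf c_k\to\mathsf r_k$ gives $\beta(k)\le\alpha(k)$. If equality held, there would be a cycle $\mathsf r_i\to\mathsf c_k\to\mathsf r_k\to\mathsf c_j\to\mathsf r_i$. Then $i\prec k\prec j$ and $i\not\prec j$, contrary to transitivity.

For (2), Lemma \ref{lem:cycles} shows that $(i,j)$ is the $21$ or the $43$ of an occurrence of $2143$. In the first case, an element of $\NW(i,j)$ would give a $13254$. In the second, an element of $\SE(i,j)$ would give a $21435$.
\end{proof}

\subsection{An orthogonal decomposition}
Fix a frame. Define subspaces $F_p$ and $G_q$ of $\R^n$ by requiring that, for all $p$ and $q$,
\[
\spn\{\phi_i\mid\alpha(i)\le p\}=\bigoplus_{p'\le p}F_{p'},\qquad
\spn\{\psi_j\mid\beta(j)\ge q\}=\bigoplus_{q'\ge q}G_{q'}
\]
are orthogonal sums. Put $\mathcal B_{pq}=\spn\{yz^T\mid y\in F_p,\ z\in G_q\}$. Then $\mathfrak M_{n,n}(\R)$ is the orthogonal sum of the blocks $\mathcal B_{pq}$, and
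\begin{equation}\label{support}
E_{ij}\in\bigoplus_{p\le\alpha(i),\ q\ge\beta(j)}\mathcal B_{pq}\qquad\text{for all }i,j.
\end{equation}

\begin{lemma}\label{lem:blocks}
There are subspaces $\mathcal N_p\subseteq\mathcal B_{pp}$ such that
\[
\mathcal N=\bigoplus_{p<q}\mathcal B_{pq}\ \oplus\ \bigoplus_p\mathcal N_p.
\]
Moreover, $\mathcal N$ has an orthonormal basis of matrices with square zero.
\end{lemma}

\begin{proof}
By construction, the $E_{ij}$ with $\alpha(i)<\beta(j)$ span $\bigoplus_{p<q}\mathcal B_{pq}$. They lie in $\mathcal N$ by \eqref{order}. Every other generator $E_{ij}$ of $\mathcal N$ has $\alpha(i)=\beta(j)=p$ for some $p$. By \eqref{support}, it is congruent to an element of $\mathcal B_{pp}$ modulo the preceding sum. This gives the decomposition.

Let $p\le q$. By Lemma \ref{lem:comp}(1), no index $k$ satisfies both $\alpha(k)\le p$ and $\beta(k)\ge q$. Since the bases $(\phi_i)$ and $(\psi_j)$ are dual, it follows that $F_p\perp G_q$. Thus every matrix in $\mathcal B_{pq}$ has square zero. It remains to choose an orthonormal basis in each summand of $\mathcal N$.
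\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a frame and an inversion $(i,j)$. We show that $h^-_{ij}=h^+_{ij}=0$. By \eqref{order} there are two cases.

Suppose that $\alpha(i)<\beta(j)$. By Lemma \ref{lem:blocks}, the projection $A\mapsto A^\perp$ preserves each block $\mathcal B_{pq}$ and annihilates those with $p<q$. By \eqref{support}, a block in which both $E_{ik}$ and $E_{kj}$ have a nonzero component satisfies $p\le\alpha(i)<\beta(j)\le q$. Hence $\langle E_{ik}^\perp,E_{kj}^\perp\rangle=0$ for every $k$.

Suppose that $\alpha(i)=\beta(j)$. Lemmas \ref{lem:h} and \ref{lem:blocks} give $h^-_{ij}+h^+_{ij}=0$. By Lemma \ref{lem:comp}(2), one of the two terms is an empty sum. So both vanish.

By Lemma \ref{lem:h}, the mean curvature vector of $Y_w$ is annihilated by the conormal space. Being normal, it is zero. Thus $Y_w$ is minimal.

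We turn to the conditions of Theorem 2. By Lemmas \ref{lem:lift} and \ref{lem:stat}, we have just shown that (1) implies (2). Clearly (2) implies (3), and (3) implies (4) by Lemma \ref{lem:stat}. Finally, (4) implies (1) by Lemma \ref{lem:lift} and Theorem \ref{thm:non}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} L. W. Beineke and C. H. C. Little, \emph{Cycles in bipartite tournaments}, J. Combin. Theory Ser. B \textbf{32} (1982), 140--145.

\bibitem{Besse} A. L. Besse, \emph{Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{BCH} M. Bordemann, J. Choe and J. Hoppe, \emph{The minimality of determinantal varieties}, J. Reine Angew. Math. \textbf{773} (2021), 153--164.

\bibitem{CJZ} H. Cui, X. Jiao and H. Zhu, \emph{Real determinantal and Segre varieties: stability and area minimization}, arXiv:2611.23980.

\bibitem{Ful} W. Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. \textbf{65} (1992), 381--420.

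\bibitem{KL} M. Kerckhove and G. Lawlor, \emph{A family of stratified area-minimizing cones}, Duke Math. J. \textbf{96} (1999), 401--424.

\bibitem{Koz} K. Kozhasov, \emph{On minimality of determinantal varieties}, Linear Algebra Appl. \textbf{626} (2021), 56--78.

\bibitem{LS} V. Lakshmibai and B. Sandhya, \emph{Criterion for smoothness of Schubert varieties in $Sl(n)/B$}, Proc. Indian Acad. Sci. Math. Sci. \textbf{100} (1990), 45--52.

\bibitem{LPY1} J. Lee, S. Park and E. Yeon, \emph{On stationary real matrix Schubert varieties}, arXiv:2512.03480.

\bibitem{LPY2} J. Lee, S. Park and E. Yeon, \emph{Vexillary partial permutations and minimality of matrix Schubert varieties}, arXiv:2612.42586.

\bibitem{RR} S. Ramanan and A. Ramanathan, \emph{Projective normality of flag varieties and Schubert varieties}, Invent. Math. \textbf{79} (1985), 217--224.

\end{thebibliography}

\end{document}
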